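\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SO}{\textsc{Steiner Orientation}}
\newcommand{\vc}{\mathrm{vc}}
\newcommand{\edge}{\mathrel{\text{---}}}

\title{A Simpler Hardness Proof for Steiner Orientation\\
on Series-Parallel Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\SO{} asks whether the undirected edges of a mixed graph $G=(V,E,A)$ can be
directed so that each of a list of sources reaches its target. Hanaka, Lampis,
Melissinos, Nemery, Ono, and Vasilakis (ISAAC 2025) proved that it is
NP-complete on series-parallel graphs that fall apart into stars with at most
four vertices when two vertices are deleted.
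\begin{enumerate}
\item We give a simpler proof of this theorem. It starts from ordinary
\textsc{3-SAT}, has no variable gadgets, treats all clauses alike, and checks
all terminal pairs with one observation. It also shows that stars with three
vertices suffice, which lowers the vertex integrity from $6$ to $5$.
\item As a supplement, we give short proofs of their results for vertex cover
number and for the number of arcs. The lower bound uses the same observation,
and both algorithms follow from one \textsc{2-SAT} lemma. The dependence on the
number of arcs drops from $64^{|A|}$ to $18^{|A|}$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A mixed graph has undirected \emph{edges} and directed \emph{arcs}. This paper
concerns the task of directing its edges so as to meet prescribed reachability
requirements.

\begin{quote}
\SO\\
\textbf{Input:} A mixed graph $G=(V,E,A)$ and a set $\mathcal T$ of $k$ ordered
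pairs of distinct vertices, called terminal pairs.\\
\textbf{Question:} Can $E$ be oriented so that $s$ reaches $t$ for every
$(s,t)\in\mathcal T$?
\end{quote}

The problem is polynomial when there are no arcs~\cite{HM} and NP-complete in
general~\cite{AH}. For parameter $k$ it lies in XP~\cite{CKN} and is
W[1]-hard~\cite{PW}. Hanaka et al.~\cite{HLMNOV} studied structural parameters
of the graph. Their leading result is that hardness sets in at treewidth~$2$,
on graphs that are only two vertices away from a forest of small stars.

\subsection{Our Contribution}

Our main contribution is a simpler proof of that result
(Theorem~\ref{thm:main}). The proof in~\cite{HLMNOV}, which is the only one we
know of, is already short. It starts from \textsc{Monotone 3-SAT} and has
gadgets for variables, for positive clauses, and for negative clauses. It
defines an orientation by cases on signs and truth values, verifies each kind
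of terminal pair, and then argues the converse separately.

Our proof needs neither monotonicity, nor variable gadgets, nor these cases.
Its only outside ingredient is the NP-hardness of \textsc{3-SAT}. A single
equivalence says exactly when a terminal pair is satisfied, and it serves for
all pairs and for both directions of the reduction. The price is a quadratic
rather than linear number of terminal pairs, which does not affect the theorem.
Since clauses may mix signs, we also get smaller stars
(Corollary~\ref{cor:three}).

Sections~\ref{sec:vc} and~\ref{sec:arcs}, which the main theorem does not use,
treat the other principal results of~\cite{HLMNOV}. These are the
$n^{O(\vc^2)}$ algorithm for vertex cover number $\vc$, its matching lower
bound, and the single-exponential algorithm for parameter $|A|$.

\paragraph{Overview of Techniques.}
Each occurrence of a literal is an edge, whose direction says whether the
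occurrence is selected. The positive occurrences in a clause form a star with
arcs into two hubs, and the negative ones form a star with arcs from the hubs.
Adjacent vertices use different hubs, so a path can change hubs by taking one
edge at either of its ends. A terminal pair whose members use different hubs
therefore expresses a disjunction over the edges at its two members. Between
two centers it says ``select a literal of this clause''. Between two leaves it
says ``do not select both''.

In both algorithms we guess enough of a solution to fix the middle of every
terminal path. At most two options remain at each end of the path, and choosing
among them is a \textsc{2-SAT} problem. For vertex cover this replaces the
greedy procedure of~\cite{HLMNOV} and its ordering of the terminal pairs. For
$|A|$ it replaces their classification of undirected paths and the accompanying
forcing rules.

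\subsection{Related work}

We borrow several ideas. The two hubs, the star attached to them, and terminal
pairs with one route through each hub are due to Hanaka et al.~\cite{HLMNOV}.
Pairs that directly forbid two selections appear in their vertex cover
reduction. One terminal pair per clause, with one route per literal, goes back
to Arkin and Hassin~\cite{AH}. Selecting compatible occurrences instead of
assigning variables is the idea of Karp's reduction to
\textsc{Clique}~\cite{Karp}. What we add is to split each clause across the two
sides of the hubs, so that one mechanism enforces both the clauses and their
consistency.

The reduction in Section~\ref{sec:vchard} is that of~\cite{HLMNOV}; only its
verification is shorter. The preprocessing, the guessing of two-step paths
between cover vertices, and the plan of branching followed by \textsc{2-SAT}
for parameter $|A|$ also follow that paper. Cycle contraction is older; see,
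for example,~\cite{SES}.

Hardness on planar graphs was shown by Beck et al.~\cite{BBKLZ}. The
optimization variant in which all pairs count is studied by
H\"orsch~\cite{Hoersch} and in a recent preprint of H\"orsch, Piecyk, and
Szil\'agyi~\cite{HPS}, whose full text was not available to us.

\section{Preliminaries}

We write $a\edge b$ for an edge, and $a\to b$ for an arc or an oriented edge.
We put $n=|V|$ and $[q]=\{1,\dots,q\}$. An orientation \emph{satisfies} a pair
$(s,t)$ if $s$ reaches $t$ in it, and is a \emph{solution} if it satisfies all
terminal pairs. A \emph{mixed path} may use edges in either direction and arcs
forwards only.

\paragraph{Graph parameters.}
Degrees, graph classes, and parameters are those of the underlying graph, in
which directions are ignored. \emph{Series-parallel} graphs are built from
single edges by series and parallel composition of two-terminal graphs; their
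treewidth is at most $2$. The \emph{vertex integrity} of $G$ is the minimum,
over $S\subseteq V$, of $|S|$ plus the largest order of a component of $G-S$.

\subsection{Preprocessing}

The following standard rules are needed only for the algorithms. We keep any
parallel edges and arcs they create, regarding two parallel edges as a cycle,
and we discard loops and pairs $(s,s)$.

\begin{proposition}\label{prop:pre}
In polynomial time, one can correctly reject an instance or turn it into an
equivalent one in which $(V,E)$ is a forest and all degrees in $G$ are at least
$2$. Neither $\vc$ nor $|A|$ increases.
\end{proposition}

\begin{proof}
While $E$ contains a cycle, contract it. Solutions survive the contraction, and
they lift back if we orient the cycle cyclically.

Then, while some vertex $v$ has degree at most $1$, remove it as follows. No
path passes through $v$, and each pair containing $v$ must use the edge or arc
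at $v$ in a prescribed direction. Reject if these requirements cannot all be
met. Otherwise replace $v$ by its neighbor in those pairs and delete $v$.
Contractions and deletions increase neither parameter.
\end{proof}

\section{NP-hardness}\label{sec:np}

We now prove the main theorem of~\cite{HLMNOV}. Recall that \textsc{3-SAT},
the satisfiability problem for CNF formulas with at most three literals per
clause, is NP-hard~\cite{Karp}.

\begin{theorem}\label{thm:main}
\SO{} remains NP-complete when the graph is series-parallel and has two
vertices whose deletion leaves disjoint stars with at most $4$ vertices each.
\end{theorem}

\begin{proof}
A solution is a certificate of membership in NP. For hardness, let $\phi$ be a
\textsc{3-SAT} formula.

\medskip\noindent\emph{Construction.}
Take two \emph{hubs} $\ell,r$, two vertices $s_c,t_c$ for each clause $c$, and
one vertex for each occurrence of a literal. For each clause $c$, add the arcs
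$s_c\to r$ and $\ell\to t_c$, together with
\begin{align*}
 s_c\edge u\to\ell &\qquad\text{for each positive occurrence $u$ in $c$,}\\
 r\to v\edge t_c   &\qquad\text{for each negative occurrence $v$ in $c$.}
\end{align*}
The terminal pairs are $(s_c,t_c)$ for each clause $c$, and $(u,v)$ whenever
$u$ is a positive and $v$ a negative occurrence of the same variable.

\medskip\noindent\emph{Correctness.}
Each non-hub vertex $a$ has exactly one arc, which joins it to a hub $h(a)$.
The ends of an edge have different hubs, and so do the members of a terminal
pair. Neither hub can ever reach the other, since the arcs leaving them enter
the stars centered at the vertices $t_c$, and no arc leaves those stars. Hence,
for every orientation and every terminal pair $(a,b)$,
\begin{equation}\label{eq:key}\tag{$\star$}
 \text{$a$ reaches $b$}\iff
 \text{some edge is oriented out of $a$ or into $b$.}
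\end{equation}
Indeed, an oriented edge $a\to a'$ gives the path $a\to a'\to h(b)\to b$, and
an oriented edge $b'\to b$ gives $a\to h(a)\to b'\to b$. With neither, a path
would have to begin with $a\to h(a)$ and end with $h(b)\to b$, and so lead from
one hub to the other.

Call an occurrence \emph{selected} if its edge is oriented as $s_c\to u$ or
$v\to t_c$. Orientations thus correspond to arbitrary sets of occurrences.
By~\eqref{eq:key}, the pair $(s_c,t_c)$ is satisfied exactly when $c$ has a
selected occurrence, and $(u,v)$ exactly when $u$ and $v$ are not both
selected. So a solution is the same thing as a selection that meets every
clause and contains no two complementary literals. One exists if and only if
$\phi$ is satisfiable: select the true literals, or conversely make the
selected literals true.

\medskip\noindent\emph{Structure.}
Deleting the hubs leaves stars with centers $s_c,t_c$ and at most three leaves
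each. A center without leaves hangs from its hub by one arc; we merge it into
that hub, which does not change the answer. Every other star, with its arcs,
consists of parallel two-step paths from one hub to the center, in series with
a single step to the other hub. The graph is the parallel composition of these
pieces, so it is series-parallel.
\end{proof}

\begin{corollary}\label{cor:three}
Theorem~\ref{thm:main} holds with stars of at most $3$ vertices. In particular,
\SO{} is NP-complete on graphs whose treewidth, feedback vertex number,
pathwidth, and vertex integrity are at most $2$, $2$, $3$, and $5$,
respectively.
\end{corollary}

\begin{proof}
Replace each clause $x\vee y\vee z$ with three positive literals by
$(x\vee y\vee\neg w)\wedge(w\vee z)$, where $w$ is a fresh variable, and treat
three negative literals symmetrically. The new formula is equisatisfiable, and
each clause has at most two literals of either sign. So each star has at most
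two leaves. The last three bounds follow by adding the two hubs to a forest of
pathwidth at most $1$ with components of order at most $3$.
\end{proof}

\section{Vertex cover number}\label{sec:vc}

We first use~\eqref{eq:key} to verify the lower bound of~\cite{HLMNOV} for this
parameter, and then derive their matching upper bound from \textsc{2-SAT}.

\subsection{Hardness}\label{sec:vchard}

In \textsc{Multicolored Clique}, the vertices of a graph are partitioned into
$\kappa$ independent classes, and we seek a clique that meets every class. This
problem is W[1]-hard for parameter $\kappa$. Under the Exponential Time
Hypothesis (ETH), it has no $f(\kappa)n^{o(\kappa)}$ algorithm for any
computable~$f$~\cite[Chapters 13 and 14]{book}.

\begin{theorem}\label{thm:vchard}
With parameter $\vc$, \SO{} is W[1]-hard. An algorithm running in time
$f(\vc)n^{o(\vc^2)}$, with $f$ computable, would contradict the ETH.
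\end{theorem}

\begin{proof}
Let $q=\lceil\sqrt\kappa\,\rceil$. After adding universal vertices as singleton
classes, we may name the classes $V_{ij}$ for $i,j\in[q]$. Take centers
$s_i,t_i$ and hubs $\ell_j,r_j$, with arcs $s_i\to r_j$ and $\ell_j\to t_i$ for
all $i,j\in[q]$. For each $x\in V_{ij}$, add vertices $u_x,v_x$ with
\[
 s_i\edge u_x\to\ell_j \qquad\text{and}\qquad r_j\to v_x\edge t_i .
\]
The terminal pairs are $(s_i,\ell_j)$ and $(r_j,t_i)$ for all $i,j$, and
$(u_x,v_y)$ for all distinct nonadjacent $x,y$. The $4q$ centers and hubs form
a vertex cover, so $\vc^2=O(\kappa)$, and it remains to prove equivalence.

Call $u_x$ selected if $s_i\to u_x$, and $v_x$ selected if $v_x\to t_i$. As
before, no hub can reach another. Therefore $(s_i,\ell_j)$ is satisfied exactly
when some $u_x$ with $x\in V_{ij}$ is selected, and $(r_j,t_i)$ exactly when
some $v_y$ with $y\in V_{ij}$ is selected. The proof of~\eqref{eq:key} applies
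to $(u_x,v_y)$, because the center next to either vertex is joined to the hub
of the other. So this pair is satisfied unless both its members are selected.

Given a clique meeting every class, selecting $u_x$ and $v_x$ for precisely its
vertices $x$ thus gives a solution. Conversely, given a solution, take a
selected $u_x$ and a selected $v_y$ for each class. Then $x=y$, as the class is
independent, and the $q^2$ vertices so obtained are pairwise adjacent.
\end{proof}

\subsection{XP algorithm}

Both of our algorithms end with the following lemma. A \emph{partial
orientation} directs some subset of $E$.

\begin{lemma}\label{lem:two}
Suppose each terminal pair comes with two lists, each holding at most two
partial orientations. In polynomial time we can decide whether one member of
every list can be picked so that
\begin{enumerate}
\item[(a)] no two picks direct an edge in opposite ways, and
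\item[(b)] for each pair $(s,t)$, its two picks together with $A$ contain a
directed $s$--$t$ path.
\end{enumerate}
If such picks exist, the instance has a solution.
\end{lemma}

\begin{proof}
If a list is empty, the answer is no. Otherwise represent each pick by a
Boolean variable, repeating the member of a one-element list. A violation of
(a) or (b) involves only two picks. So we can list all violations and forbid
each by a clause with two literals, and \textsc{2-SAT} is solvable in
polynomial time~\cite{APT}. By (a), valid picks extend to an orientation of
$E$, and by (b) it is a solution.
\end{proof}

Below, \emph{guessing} means trying all possibilities and discarding those that
direct an edge in both ways. We turn the edges directed by the guess into arcs
and apply Lemma~\ref{lem:two}. A positive answer is always correct, so we need
only show that a guess taken from a solution succeeds.

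\begin{theorem}\label{thm:vcalg}
\SO{} is decidable in time $n^{O(\vc^2)}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:pre} and find a minimum vertex cover $S$ by brute
force. Let $I$ consist of the vertices outside $S$ that meet at least two edges
of $E$, and let $F$ be the set of edges inside $S\cup I$. Since $F$ is a forest
and $I$ is independent, $2|I|\le|F|\le|S|+|I|$. Hence $|F|\le2|S|$.

Fix a solution. Guess its orientation of $F$. For each ordered pair of vertices
of $S$, guess one directed two-step path from the first to the second in the
solution, or that there is none. This makes $n^{O(\vc^2)}$ guesses. Afterwards,
no edge remains inside $S$, and each vertex outside $S$ meets at most one edge.

Let $(s,t)\in\mathcal T$ and take an $s$--$t$ path in the solution. Each of its
internal vertices outside $S$ lies between two vertices of $S$, and we can
replace these two steps by the guessed ones. The resulting walk uses only arcs,
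apart from its first step if $s\notin S$ and its last step if $t\notin S$. So
we form one list for each of $s$ and $t$. It holds the two orientations of the
edge at that vertex if the vertex is outside $S$ and has an edge, and the empty
partial orientation otherwise. The picks that agree with the solution satisfy
(a) and (b).
\end{proof}

\section{Parameterized by Number of Arcs}\label{sec:arcs}

We argue in the same way, with the vertices of degree at least $3$ in place of
the vertex cover.

\begin{theorem}\label{thm:arcs}
\SO{} is decidable in time $18^{|A|}n^{O(1)}$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:pre} and let $S$ be the set of vertices of degree
at least $3$. All other vertices have degree $2$. A \emph{segment} is a
nontrivial path of the underlying graph whose ends, possibly equal, are its
only vertices in $S$. At most $|A|$ segments contain an arc. The remaining
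segments, viewed as edges, form a forest on $S$, so there are at most $|S|$ of
them. Counting ends of segments gives $3|S|\le2(|A|+|S|)$, that is,
$|S|\le2|A|$.

Fix a solution. Guess which segments it directs from one end to the other, and
in which direction. There are three options for a segment without arcs and at
most two for any other. This makes at most $3^{2|A|}2^{|A|}=18^{|A|}$ guesses.

For $(s,t)\in\mathcal T$, the first list consists of the mixed paths that start
at $s$ and whose last vertex is their only vertex in $S\cup\{t\}$. There are at
most two, and they are easy to find: such a path is trivial if $s\in S$, and is
otherwise determined by its first step. Symmetrically, the second list consists
of the mixed paths that end at $t$ and whose first vertex is their only vertex
in $S\cup\{s\}$. We regard each listed path as a partial orientation.

A directed $s$--$t$ path in the solution begins with a member of the first list
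and ends with a member of the second; both are the whole path if it avoids $S$.
Whatever lies between them consists of whole directed segments, which the guess
has turned into arcs. These picks therefore satisfy (b). They satisfy (a)
because they all agree with the solution.
\end{proof}

\section{Conclusion}

The hardness of \SO{} on series-parallel graphs comes down to the
equivalence~\eqref{eq:key}, and stars with three vertices suffice for it. We
have not determined whether stars with two vertices do. The cases of
pathwidth~$2$ and of feedback vertex number~$1$, raised in~\cite{HLMNOV}, are
not settled here. Nor have we revisited the observation in that paper on
parameter $|E|$, or its further results on distance to clique and on combined
parameters. Theorem~\ref{thm:arcs} answers its request for a base below $64$,
but we have no reason to think that $18$ is optimal.

\end{document}
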